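\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bFp}{\mathbb{F}_p}
\newcommand{\bFq}{\mathbb{F}_q}

\begin{document}

\title[Expanding bounds by orthogonality]{A short proof of the conditional
expanding bounds for two-variable functions over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(x,y)=g(x)(h(x)+y)$, where $gh$ takes no value more than $m$ times.
Hegyv\'ari and Hennecart used the spectrum of a directed graph to bound
$|f(A,B)||B\cdot C|$ from below for subsets $A,B,C$ of $\bFp^*$. We obtain the
stronger inequality
$$
|f(A,B)||B\cdot C|\ge\min\left(\frac{|A||B|^2|C|}{4pm},\frac{p|B|}{2}\right)
$$
in a few lines, by expanding one sum of squares whose cross terms vanish.
The argument also gives the companion bounds for $B+C$ and for
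$g(x)h(y)(x^k+y^k)$, and the known extension to finite valuation rings.
\end{abstract}

\maketitle

\section{\bf Introduction}

Throughout, $p$ is a prime, $\bFq$ is a finite field of order $q$ and
$\bFq^*=\bFq\setminus\{0\}$. The sets $A,B,C$ are finite and nonempty. We write
$f(A,B)$ for the image of $A\times B$ under a function $f$, and $B+C$ and
$B\cdot C$ for the sumset and the product set. The size of the largest fibre of
a function $g$ is denoted by $\mu(g)$, so that $|g(A)|\ge|A|/\mu(g)$. The
notation $X\gg Y$ stands for $X\ge\kappa Y$ with a constant $\kappa>0$.

For $A\subset\bFp^*$, Garaev \cite{Ga} proved the sum-product estimate
$$
\max(|A+A|,|A\cdot A|)\gg\min\big(|A|^2/\sqrt p,\sqrt{p|A|}\big)
$$
with exponential sums. Garaev and Shen \cite{GS} obtained the same lower bound
for $|A\cdot(A+1)|$. Solymosi \cite{So} approached such estimates through
eigenvalues of graphs, and Cilleruelo \cite{Ci} through Sidon sets.

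Hegyv\'ari and Hennecart \cite{HH} found a statement of this kind that involves
arbitrary functions. Let $G$ be a subgroup of $\bFp^*$, let $g,h:G\to\bFp^*$, and
put $f(x,y)=g(x)(h(x)+y)$ and $m=\mu(gh)$. Their main result
\cite[Theorem 2.2]{HH} says that for $A\subset G$ and $B,C\subset\bFp^*$,
\begin{equation}\label{hh}
|f(A,B)||B\cdot C|\ge\frac18\min\left(\frac{|A||B|^2|C|}{pm^2},
\frac{p|B|}{m}\right).
\end{equation}
To prove it they build a directed graph on $\bFp^*\times\bFp^*$, count common
neighbours case by case, bound a second eigenvalue, and establish and apply a
mixing lemma for directed graphs. Ham, Pham and Vinh \cite{HPV} carried
\eqref{hh} over to finite valuation rings, again by spectral methods. Mojarrad
and Pham \cite{MP} improved it for certain sets of size at most $p^{5/8}$ by
means of Rudnev's point-plane theorem, but their result does not cover the whole
range of \eqref{hh}.

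\medskip
In this note we prove \eqref{hh} from first principles. The complete proof
consists of Lemma \ref{lem} and the paragraph in section \ref{sprod}. It uses no
graph, eigenvalue, character or incidence theorem, and no Cauchy-Schwarz
inequality.

The two ideas involved are classical. The first is Elekes's \cite{El}: small
image sets produce many lines that are rich in a Cartesian product. The algebraic
relation behind our lines is already present in \cite{HH} and \cite{MP}. The
second is that the values of a random affine map are pairwise independent, as in
the two-point sampling of Chor and Goldreich \cite{CG} and the hash mixing lemma
of Nisan \cite{Ni}. Lemma \ref{lem} is a form of that principle. Our contribution
is to show that it gives the theorems of \cite{HH} directly, and in a stronger
form.

The closest work in finite geometry is the second moment identity of Murphy and
Petridis \cite[Lemma 1]{MuP}, which generalises a computation of Bourgain, Katz
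and Tao \cite{BKT} and from which Lemma \ref{lem} also follows. The shortest route
to \eqref{hh} that we could assemble from the literature is to combine Elekes's
lines with Vinh's incidence bound \cite{Vi}, proved as in \cite{MuP}. There one
computes two moments over all lines, cancels their main terms, applies the
Cauchy-Schwarz inequality and solves a quadratic inequality. We shorten this in
two ways. We subtract the mean from the indicator function of $f(A,B)$ before
summing, so that no main terms arise. We then use the fact that each line is rich
individually, so that the last two steps are not needed.

\section{\bf Statement of the results}

Our first theorem is proved in section \ref{sprod}. The set $A$ serves only as an
index set, and no subgroup is required.

\begin{thm}\label{t1}
Let $g:A\to\bFq^*$ and $h:A\to\bFq$ be any functions, and let
$f(x,y)=g(x)(h(x)+y)$. For $B\subset\bFq$ and $C\subset\bFq^*$,
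$$
|f(A,B)||B\cdot C|\ge\min\left(\frac{|(gh)(A)|\,|B|^2|C|}{4q},
\frac{q|B|}{2}\right).
$$
\end{thm}

Since $|(gh)(A)|\ge|A|/m$, the case $q=p$ implies \eqref{hh}. It improves the
first term of the minimum by a factor $2m$ and the second by a factor $4m$.

The additive version is proved in section \ref{ssum}. As $|g(A)|\ge|A|/\mu(g)$,
it contains \cite[Theorem 2.3]{HH}, with one power of $\mu(g)$ saved in each term.

\begin{thm}\label{t2}
Let $f,g,h$ be as in Theorem \ref{t1}. For $B,C\subset\bFq$,
$$
|f(A,B)||B+C|\ge\min\left(\frac{|g(A)|\,|B|^2|C|}{4q},\frac{q|B|}{2}\right).
$$
\end{thm}

In section \ref{sgen} we treat functions that are not affine in $y$.

\begin{thm}\label{t3}
Let $G$ be a subgroup of $\bFq^*$, let $g,h:G\to\bFq^*$, and let
$f(x,y)=g(x)h(y)(x^k+y^k)$ with $k$ a positive integer. Suppose that for every
$u\in G$,
\begin{itemize}
\item[(i)] the function $y\mapsto h(uy)/h(y)$ takes at most $K$ values on $G$;
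\item[(ii)] the function $x\mapsto x^kg(x)h(ux)$ takes no value more than $m$
times on $G$.
\end{itemize}
Then for $A,B,C\subset G$,
$$
|f(A,B)||B\cdot C|\ge\min\left(\frac{|A||B|^2|C|}{4k^3K^2m^2q},
\frac{q|B|}{2kKm}\right).
$$
\end{thm}

For $q=p$ and bounded $k,K,m$, multiplying by $|A\cdot C|\ge|A|$ gives
\begin{equation}\label{hh3}
|f(A,B)||A\cdot C||B\cdot C|\gg
\min\left(\frac{|A|^2|B|^2|C|}{p},p|A||B|\right),
\end{equation}
which is the conclusion of \cite[Theorem 2.4]{HH}. That theorem assumes (i) for
$g$ as well as for $h$, and we do not need this. On the other hand, its
hypothesis (ii) is stated with $x$ in place of $x^k$. The two agree for $k=1$.
For larger $k$ a correction is necessary, as Remark \ref{cex} shows.

Finally, section \ref{sring} extends Theorems \ref{t1} and \ref{t2} to finite
commutative rings. We do not revisit the results of \cite{HH} on shifted
functions, small sets or real numbers.

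\section{\bf Orthogonality for affine maps}\label{sorth}

\begin{lem}\label{lem}
Let $D,F\subset\bFq$, $L\subset\bFq^2$ and $n>0$. Suppose that for each
$(s,t)\in L$ there are at least $n$ elements $d\in D$ with $sd+t\in F$. Then
$$
|D||F|\ge\min\left(\frac{|L|n^2}{4q},\frac{qn}{2}\right).
$$
\end{lem}

\begin{proof}
Put $\phi=1_F-|F|/q$, so that $\sum_x\phi(x)=0$ and
$\sum_x\phi(x)^2=|F|-|F|^2/q\le|F|$. If $d\ne d'$, the map
$(s,t)\mapsto(sd+t,sd'+t)$ permutes $\bFq^2$, and hence
$$
\sum_{s,t\in\bFq}\phi(sd+t)\phi(sd'+t)=\Big(\sum_x\phi(x)\Big)^2=0.
$$
So only the diagonal terms survive when we expand the square in
\begin{equation}\label{key}
\sum_{s,t\in\bFq}\Big(\sum_{d\in D}\phi(sd+t)\Big)^2
=|D|\,q\sum_x\phi(x)^2\le q|D||F|.
\end{equation}
If $|D||F|<qn/2$, then for each $(s,t)\in L$ the inner sum is at least
$n-|D||F|/q>n/2$, and \eqref{key} gives $|L|n^2/4\le q|D||F|$.
\end{proof}

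\section{\bf Expansion of $g(x)(h(x)+y)$ relative to the product}\label{sprod}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $L$ be the set of pairs
$$
(s,t)=\big(g(a)/c,\;g(a)h(a)\big),\qquad a\in A,\ c\in C.
$$
Here $t$ takes $|(gh)(A)|$ values, and each of them occurs with at least $|C|$
values of $s$ because $g(a)\ne0$. Thus $|L|\ge|(gh)(A)||C|$. For the pair coming
from $(a,c)$, each of the $|B|$ elements $d=bc$ with $b\in B$ satisfies
$sd+t=f(a,b)$. Apply Lemma \ref{lem} with $D=B\cdot C$, $F=f(A,B)$ and $n=|B|$.
\end{proof}

\section{\bf Expansion of $g(x)(h(x)+y)$ relative to the sum}\label{ssum}

\begin{proof}[Proof of Theorem \ref{t2}]
This time let $L$ be the set of pairs
$$
(s,t)=\big(g(a),\;g(a)(h(a)-c)\big),\qquad a\in A,\ c\in C.
$$
Each of the $|g(A)|$ values of $s$ occurs with at least $|C|$ values of $t$, so
$|L|\ge|g(A)||C|$. For the pair coming from $(a,c)$, each of the $|B|$ elements
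$d=b+c$ with $b\in B$ satisfies $sd+t=f(a,b)$. Apply Lemma \ref{lem} with
$D=B+C$, $F=f(A,B)$ and $n=|B|$.
\end{proof}

\section{\bf A generalisation: proof of Theorem \ref{t3}}\label{sgen}

Let $D=B\cdot C\subset G$, $F=f(A,B)$ and $\phi=1_F-|F|/q$. For $d\in D$ define
$$
\phi_d(s,t)=\phi\big(h(d)(sd^k+t)\big),\qquad \Phi=\sum_{d\in D}\phi_d .
$$
As in Lemma \ref{lem}, we have $\sum_{s,t}\phi_d^2\le q|F|$, and
$\sum_{s,t}\phi_d\phi_{d'}=0$ whenever $d^k\ne d'^k$. For each $d$ there are at
most $k$ elements $d'$ with $d'^k=d^k$. Each of these contributes
$\sum_{s,t}\phi_d\phi_{d'}\le q|F|$, since
$2\phi_d\phi_{d'}\le\phi_d^2+\phi_{d'}^2$. Therefore
\begin{equation}\label{keyk}
\sum_{s,t\in\bFq}\Phi(s,t)^2\le kq|D||F|.
\end{equation}

By (i) and the pigeonhole principle, for each $c\in C$ we can choose
$\lambda_c\in\bFq^*$ and $B_c\subset B$ such that $|B_c|\ge|B|/K$ and
$h(b)=\lambda_ch(bc)$ for all $b\in B_c$. To $(a,c)\in A\times C$ attach the pair
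$$
(s,t)=\big(\lambda_cg(a)c^{-k},\;\lambda_cg(a)a^k\big),
$$
and let $\nu(s,t)$ count the $(a,c)$ to which $(s,t)$ is attached. For $b\in B_c$
and $d=bc$ we then have
$$
h(d)(sd^k+t)=g(a)h(b)(b^k+a^k)\in F.
$$

A given $(s,t,d)$ arises in this way from at most $km$ triples $(a,b,c)$. Indeed,
$z=ac\in G$ satisfies $z^k=t/s$, which leaves at most $k$ choices for $z$. Fix
one and put $u=d/z\in G$. Then $c=z/a$, $b=ua$ and
$$
a^kg(a)h(ua)=a^kg(a)\lambda_ch(d)=t\,h(d),
$$
so (ii) leaves at most $m$ choices for $a$.

Put $n=|B|/(kKm)$. We have shown that at least $\nu(s,t)n$ elements $d\in D$
satisfy $h(d)(sd^k+t)\in F$. If $|D||F|\ge qn/2$ the theorem holds. Otherwise,
whenever $\nu(s,t)\ge1$,
$$
\Phi(s,t)\ge\nu(s,t)n-n/2\ge\nu(s,t)n/2.
$$
Since $\sum\nu^2\ge\sum\nu=|A||C|$, inequality \eqref{keyk} gives
$|A||C|n^2/4\le kq|D||F|$, and the theorem holds in this case too.\qed

\begin{rem}\label{cex}
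The power $x^k$ in (ii) cannot be replaced by $x$. Take $G=\bFp^*$, $k=2$,
$g(x)=x^{-2}$ and $h=1$. Both $g$ and $h$ satisfy (i) with $K=1$, and
$xg(x)h(ux)=1/x$ is injective. Let $A=B=C=\{\gamma,\gamma^2,\dots,\gamma^N\}$,
where $\gamma$ is a primitive root and $N=\lfloor p^{2/3}\rfloor$. As
$f(x,y)=1+(y/x)^2$, each factor on the left of \eqref{hh3} is less than $2N$. The
left side is thus at most $8p^2$, while the right side has order $p^{7/3}$.
\end{rem}

\section{\bf Expansion in finite rings}\label{sring}

\begin{thm}\label{t4}
Let $R$ be a finite commutative ring with $1\ne0$, with group of units $R^*$ and
with exactly $\rho$ non-units. Theorems \ref{t1} and \ref{t2} remain true if
$\bFq$ and $\bFq^*$ are replaced by $R$ and $R^*$, the denominator $4q$ by
$4\rho|R|$, and the term $q|B|/2$ by $|R||B|/2$.
\end{thm}

\begin{proof}
Follow the proof of Lemma \ref{lem} with $\phi=1_F-|F|/|R|$. If $d-d'$ is a unit,
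then $(s,t)\mapsto(sd+t,sd'+t)$ permutes $R^2$ and the cross term vanishes. For
each $d$ at most $\rho$ elements $d'$ remain, including $d$ itself. As in section
\ref{sgen}, each of them contributes at most $|R||F|$. Hence the sum of squares
in \eqref{key} is at most $\rho|R||D||F|$, and the conclusion of the lemma becomes
$$
|D||F|\ge\min\left(\frac{|L|n^2}{4\rho|R|},\frac{|R|n}{2}\right).
$$
Sections \ref{sprod} and \ref{ssum} use only that $g(a)$, and in the first case
$c$, are invertible. They therefore apply unchanged.
\end{proof}

A finite valuation ring of order $q^r$ with residue field $\bFq$ has
$\rho=q^{r-1}$. With $m=\mu(gh)$ for products and $m=\mu(g)$ for sums, the lower
bound is then at least
$$
\min\left(\frac{|A||B|^2|C|}{4mq^{2r-1}},\frac{q^r|B|}{2}\right).
$$
This recovers the two corresponding theorems of Ham, Pham and Vinh \cite{HPV}
(quoted in \cite[Theorems 1.1 and 1.2]{Ph}), again with a factor $m$ saved in
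each term.

\end{document}
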